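\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{warning}[theorem]{Warning}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\XX}{\mathscr X}\newcommand{\MM}{\mathscr M}\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathcal K}\newcommand{\LL}{\mathcal L}\newcommand{\kk}{\mathbf k}
\newcommand{\g}{\mathfrak g}\newcommand{\hh}{\mathfrak h}
\newcommand{\Dc}{D^b_{\mathrm{coh}}}\newcommand{\Dfl}{D^b_{\mathrm{fl}}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\sHom}{R\mathcal{H}om}
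\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\ms}{SS}\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\DR}{DR}\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}

\title{Mirror Symmetry for Quantum Toric Stacks and LVMB Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove homological mirror symmetry, in its coherent--constructible form, for all
complete simplicial \emph{quantum toric stacks} and all \emph{LVMB manifolds}. The whole
bounded derived category of coherent analytic sheaves on such a space is equivalent to a
category of sheaves on a Kronecker foliation, constructible along the leaves and coherent
across them. No rationality, Diophantine, K\"ahler or Fano hypothesis is needed.

For a quantum toric stack the category splits into one block for each leaf. Each block is
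a partially wrapped Fukaya category with a quasi-periodic stop, tensored with the finite
length modules in the transverse direction. For an LVMB manifold the equivalence
interpolates between the Fourier--Mukai duality of complex tori and toric mirror symmetry,
and it includes the sheaves that cannot be built from line bundles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The mirror of a smooth complete toric variety can be read off from its fan. On the real
torus dual to the one that acts, draw the walls $\langle m,v_j\rangle\in\Z$, where the $v_j$
generate the rays. Coherent sheaves on the variety correspond to constructible sheaves whose
singularities lie on these walls and point in the directions of the fan \cite{Bo,FLTZ,Ku}.
These correspond in turn to Lagrangian branes in the cotangent bundle \cite{GPS}. This is
the sheaf-theoretic form of toric mirror symmetry, whose Floer-theoretic form goes back to
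Abouzaid \cite{Ab}.

Katzarkov, Lupercio, Meersseman and Verjovsky \cite{KLMV} attach a space to every simplicial
fan, rational or not. Their quantum toric stacks compactify quantum tori. In the complete
case they are leaf spaces of foliations on LVMB manifolds, a large class of compact, usually
non-K\"ahler, complex manifolds which includes the diagonal Hopf manifolds and the
Calabi--Eckmann manifolds. The introduction of \cite{KLMV} asks for homological mirror
symmetry in this setting. It points out that the stacks are not algebraic, that the manifolds
are not symplectic, and that the $A$-side remains to be found. In this paper we formulate
and prove such a correspondence, for the stacks and for the manifolds at once.

On the $B$-side we take all coherent analytic sheaves. The $A$-side comes from $T$-duality.
The flat unitary line bundles on a real quantum torus $[\R^d/\Z^n]$ form the ordinary torus
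$\R^n/\Z^n$, on which the dual of $\R^d$ acts by a Kronecker flow. The dual torus of the
classical theory is thus replaced by a \emph{foliated} torus. The walls $x_j\in\Z$ are still
there, and they cut a quasi-periodic pattern on each leaf. The directions across the leaves
parametrize holomorphic line bundles, and so carry a complex structure.

The Hopf surface $(\C^2\setminus 0)/\langle(e^{2i\pi\tau_1},e^{2i\pi\tau_2})\rangle$ is a good
example to keep in mind. Its mirror is built on the torus $\R^3/\Z^3$, foliated by the lines
\[
\tau_1x_1+\tau_2x_2+x_3=\text{constant}\in\C,
\]
with the two walls $x_1\in\Z$ and $x_2\in\Z$. A line bundle corresponds to a sheaf on a
bounded segment of one leaf. A general point corresponds to a sheaf spread over the whole
torus, constant along the leaves and holomorphic across them.

In general we attach to our space $\XX$ a manifold $Y$ with a transversely holomorphic
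Kronecker foliation, and a category $\MM$ of sheaves on $Y$ (Definition \ref{defM}). The main
result is Theorem \ref{main}: \emph{for every complete simplicial quantum toric stack,
calibrated or not, and for every LVMB manifold, an explicit integral transform is an
equivalence}
\[
\Phi:\Dc(\XX)\xrightarrow{\ \sim\ }\MM .
\]
When the leaves are points this is Mukai's duality for compact complex tori, which we use as
an input. When there is a single leaf it is the coherent--constructible correspondence.

For quantum toric stacks the answer is Floer-theoretic. Theorem \ref{quantum} says that
\emph{the derived category of a complete simplicial quantum toric stack is}
\[
\Dc(\XX)\simeq\bigoplus_{\ell}\ \Perf\mathcal W(T^*\ell,\Lambda_\ell)^{op}\otimes
\Dfl(\C\{b_1,\dots,b_r\}).
\]
Here $\ell$ runs over the leaves, $\mathcal W$ is the Fukaya category with the quasi-periodic
stop $\Lambda_\ell$, and the last factor consists of complexes of finite length in the $r$
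transverse variables. For the fan of the regular pentagon, the stops lie over the pentagrids
that de Bruijn used to generate Penrose tilings (Example \ref{penrose}).

The usual proofs of toric mirror symmetry match two sets of generators. This cannot work
here, since line bundles do not generate the derived category of a Hopf surface, even
together with torsion sheaves \cite{Wa}. We prove instead that line bundles \emph{detect}
non-zero objects (Proposition \ref{detect}), and that the mirror satisfies a finiteness
theorem of Grauert type (Proposition \ref{finite}), which produces the inverse functor. The
convexity statement that makes $\XX$ compact also makes the mirror elliptic. This is why no
small divisors appear.

Let us indicate the limits of the result. We treat complete simplicial fans only. On an
LVMB manifold, the objects supported on a leaf are identified with a Fukaya category
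(Theorem \ref{leaf}). For those spread over many leaves, our $A$-model is sheaf-theoretic and
we do not construct a Floer theory. In particular we do not compare it with the non-exact
Fukaya category that appears in Ward's conjecture \cite{Wa}.

We close with earlier work. The closest is that of Ward \cite{Wa}, who embeds the line
bundles of elliptic Hopf surfaces in a Fukaya category and conjectures an embedding of the
whole derived category. For irrational fans, a correspondence stated by Vaintrob and proved
by Kuwagaki and Zhang \cite{KZ} relates almost modules on non-Noetherian Novikov toric schemes
to sheaves with no walls prescribed. Hu and Suh \cite{HS} treat toric fibrations. We have
borrowed several ideas. The line bundles defined by integer parts come from Bondal \cite{Bo},
and the use of homogeneous coordinates on the mirror from Shende \cite{Sh}. The motion of the
walls in Proposition \ref{test} adapts Zhou's deformation argument \cite{Zh}. Combining
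non-characteristic deformation with nuclear maps is the method of elliptic pairs \cite{SS}.
Laurent expansions like those of Lemma \ref{lines} are used for LVM manifolds in \cite{KLLM}.

\section{Conventions on Stacks and Sheaves}

In this section we put quantum toric stacks and LVMB manifolds in a common form, and we list
the results from the literature that we rely on.

\subsection{Toric quotients}
Let $\Delta$ be a complete simplicial fan in $\R^d$. Let $h:\R^n\to\R^d$ be linear, put
$v_j=h(e_j)$, and suppose that for each ray of $\Delta$ one $v_j$ generating it has been
chosen. The remaining indices are called \emph{virtual}. Let $K$ be the simplicial complex of
the sets $I$ of non-virtual indices such that $\sigma_I=\sum_{i\in I}\R_+v_i$ belongs to
$\Delta$. Set
\[
V=\ker h,\qquad S=\{z\in\C^n\mid \{j\mid z_j=0\}\in K\},\qquad E(t)=(e^{2i\pi t_j})_j .
\]

\begin{lemma}\label{convex}
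Let $I,J\in K$, $\mu\in\R_+^I$ and $\lambda\in\R_+^J$. If $h(\lambda)=h(\mu)$, then
$\lambda=\mu$.
\end{lemma}

\begin{proof}
The common value lies in $\sigma_{I\cap J}$, and coordinates in a simplicial cone are unique.
\end{proof}

\begin{definition}
Let $\g\subset\C^n$ be a complex subspace with $\re\g=V$, and let $\Xi\subset\g\cap\Z^n$ be a
subgroup with $\Z^n/\Xi$ torsion free. The group $G=\g/\Xi$ acts on $S$ by $z\mapsto E(t)z$.
We call $\XX=[S/G]$ a \emph{toric quotient}.
\end{definition}

\begin{example}\label{cases}
\begin{enumerate}[i)]
\item If $\g=V\otimes\C$ and $\Xi=0$, then $\XX$ is the calibrated quantum toric stack of
$(\Delta,h)$. If $\g=V\otimes\C$ and $\Xi=V\cap\Z^n$, it is the uncalibrated one
\cite[\S7]{KLMV}. The latter case includes smooth complete toric varieties.
\item Consider an LVMB manifold $\mathbb P(S)/\C^m$ with weights $w_j\in\C^m$. Let $\g$ be
spanned by $(1,\dots,1)$ and the vectors $(\langle w_j,T\rangle)_j$, and let
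$\Xi=\Z(1,\dots,1)$. Then $K$ defines a complete fan in $\R^n/\re\g$ (see \cite{Ba} and
\cite[\S9]{KLMV}), and $\XX$ is the given manifold.
\end{enumerate}
\end{example}

By Lemma \ref{convex} the action is locally free. So $\XX$ is an \'etale stack, whose charts
are polydiscs $\Omega$ transverse to the orbits.

\begin{warning}
The stacks of \cite{KLMV} are defined over a site of toric varieties. We use the complex
analytic stacks given by the same groupoids. Sheaves on $\XX$ are sheaves on its \'etale
groupoid, and $\Dc(\XX)$ consists of the bounded complexes of $\OO_\XX$-modules with coherent
cohomology. These are perfect, since the charts are smooth.
\end{warning}

The following notation is used throughout. We identify $\R^n$ with its dual and set
\[
\Pi=\Xi^\perp\subset\Z^n,\qquad M=V^\perp\subset\Pi_\R,\qquad
B=\{b\in\g^*\mid b(\Xi)=0\},\qquad r=\dim_\C B .
\]
Thus $M$ is the dual of $\R^d$, and $x_j$ restricts on $M$ to $\langle\cdot,v_j\rangle$.
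Restriction of linear forms gives $\chi:\Pi_\R\to B$, with kernel $M$. Since
$\dim_\R\g=\dim V+\dim(\g\cap\R^n)$, a dimension count gives
\begin{equation}\label{image}
\chi(\Pi_\R)=\{b\in B\mid \im b=0\text{ on }\g\cap\R^n\}.
\end{equation}

For $b\in B$, let $L_b$ be the line bundle on $\XX$ whose sections are the functions with
$f(E(t)z)=e^{2i\pi b(t)}f(z)$. These form a line bundle $\LL$ on $\XX\times B$. Let $D_j$ be
the divisor $z_j=0$, which is empty for virtual $j$. Put $D_I=\bigcap_{i\in I}D_i$ and
$\omega=\OO(-\sum D_j)$, and write $eD=\sum e_jD_j$ for $e\in\Z^n$.

\subsection{Sheaves}
We write $A_Q$ for the restriction of $A$ to $Q$, extended by zero. We write $\kk$ for the
residue field of $\OO_{B,b}$ at the point under consideration. Tensor products are derived,
and the \emph{fibre} of a complex of $\OO_B$-modules is its stalk tensored with $\kk$. We need
the following facts on the microsupport $\ms$ \cite{KS}.

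\begin{enumerate}[(M1)]
\item The microsupport of a cone lies in the union of those of its two terms, and that of an
exterior product lies in the product. If $Q=\{x_i<0,\ i\in I\}$, the covectors of $\ms(\C_Q)$
lie in $\sum_{i\in I}\R_+dx_i$.
\item Suppose that, in linear coordinates, the covectors of $\ms(A)$ and $\ms(A')$ lie in
$\gamma$ and $\gamma'$, finite unions of closed polyhedral cones. Then those of
$\ms(\sHom(A,A'))$ lie in $\gamma'-\gamma$ \cite[6.4.5]{KS}.
\item If $f$ is proper on $\supp A$ and $\zeta\in\ms(Rf_*A)$, then $f^*\zeta\in\ms(A)$ at some
point of the fibre. If $W_1$ is convex, a complex on $W_1\times W_2$ whose microsupport
annihilates $TW_1$ is an inverse image from $W_2$ \cite[5.4.4, 5.4.5]{KS}.
\item If $\ms(A)$ contains no non-zero conormal vector of a cooriented submanifold, with
inclusion $i$, then $i^!A\cong i^{-1}A[-\mathrm{codim}]$ \cite[5.4.13]{KS}.
\end{enumerate}

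Besides Grauert's direct image theorem and Serre duality, we use two results from complex
analysis.

\begin{theorem}[Kiehl--Verdier \cite{KV,Do}]\label{KV}
Let $\Omega$ be a polydisc. Let $u$ be a morphism between two bounded complexes of
$\OO_\Omega$-modules with continuous differentials and with terms
$\OO_\Omega\hat\otimes E^k$ and $\OO_\Omega\hat\otimes F^k$, where $E^k$ and $F^k$ are nuclear
Fr\'echet spaces. Suppose that $u$ has components $1\hat\otimes u^k$ with $u^k$ nuclear, and
is a quasi-isomorphism over every Stein open set. Then both complexes have coherent
cohomology.
\end{theorem}

\begin{theorem}[Mukai \cite{Mu}; see \cite{BBP,Li} for non-algebraic tori]\label{mukai}
The Fourier--Mukai transform of a compact complex torus is an equivalence on $\Dc$. In
particular, if $R\Gamma(F\otimes L)=0$ for all flat line bundles $L$, then $F=0$.
\end{theorem}

\section{Cohomology of Toric Quotients}\label{Bside}

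In this section we study the $B$-side. Although $\XX$ may be non-separated and have infinite
stabilizers, its cohomology behaves like that of a compact manifold.

\subsection{Reduction to a compact manifold}
We may assume here that $\dim(\g\cap\R^n)$ is even. Otherwise add a virtual index with
$v_{n+1}=0$, and replace $\g$ and $\Xi$ by $\g\oplus\C e_{n+1}$ and $\Xi\oplus\Z e_{n+1}$. This
changes none of $\XX,\Pi,B,\chi$.

Choose a complex structure on $\g\cap\R^n$. Let $\hh$ be the sum of its $(1,0)$-space and of a
complement of $(\g\cap\R^n)\otimes\C$ in $\g$. Then $\re:\hh\to V$ is bijective. By
\cite[\S3]{PU}, $\hh$ acts freely and properly on $S$, and $N=S/\hh$ is a compact complex
manifold, of dimension $n-\dim\hh=d+\dim\hh$.

Let $q$ denote either of the maps $S\to\XX$ and $N\to\XX$. For $F\in\Dc(\XX)$, the complex
$q^{-1}F$ is resolved by the de Rham complex $\DR(F)$ along the fibres of $q$. It is
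$q^*F\otimes\bigwedge^\bullet\g^*$ on $S$, and $q^*F\otimes\bigwedge^\bullet(\g/\hh)^*$ on $N$.
It has a finite filtration whose quotients are sums of shifts of $q^*F$.

\begin{lemma}\label{LH}
Let $T$ be a manifold and $\mathcal E$ a bounded below complex of $\OO_\XX$-modules on
$\XX\times T$. Then $Rq_*q^{-1}\mathcal E\cong\mathcal E\otimes H^\bullet(G,\C)$, naturally in
$\mathcal E$ and compatibly with cup products.
\end{lemma}

\begin{proof}
The fibres of $S\to N$ are contractible, so it suffices to treat $S$. Over a chart, $q$ is the
projection $\Omega\times G\to\Omega$, and $H^\bullet(G,\C)$ is the exterior algebra on
$\Hom(\Xi,\C)$. A linear form on $\g$ is a closed section of $\DR(\OO)$. So it defines a class
in $H^1(S,q^{-1}\OO_\XX)$, which induces on each fibre its restriction to $\Xi$. The
Leray--Hirsch argument applies.
\end{proof}

The direct image by $\XX\times T\to T$ is therefore a natural direct summand of a proper
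direct image. In particular it commutes with restriction to subsets of $T$, and with the
functors $(\cdot)_Q$ for $Q\subset T$.

\subsection{Finiteness and duality}
For $F\in\Dc(\XX)$, put $P(F)=Rp_{B*}(F\otimes\LL)$.

\begin{proposition}\label{basic}
\begin{enumerate}[\rm i)]
\item $P(F)$ belongs to $\Dc(B)$, and its fibre at $b$ is $R\Gamma(\XX,F\otimes L_b)$.
\item $H^{d+r}(\XX,\omega)\cong\C$, and the pairing
$\Hom(F,\omega)\times H^{d+r}(\XX,F)\to H^{d+r}(\XX,\omega)$ is perfect.
\item There is a constant $R$ such that $P(F)_b=0$ whenever $|\im b(\xi)|>R$ for some unit
vector $\xi\in\g\cap\R^n$.
\end{enumerate}
\end{proposition}

\begin{proof}
i) By Lemma \ref{LH}, $P(F)$ is a summand of the direct image of $\DR(F\otimes\LL)$ from
$N\times B$. Apply Grauert's theorem to the quotients of its filtration. The fibre is computed
with the Koszul resolution of $\kk$.

ii) The invariant logarithmic volume form identifies $q^*\omega$ with $\omega_N$. Vector
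fields act by zero on $H^{\dim N}(N,\omega_N)$. Hence the cohomology of $\DR(\omega)$ on $N$
has top degree
\[
\dim N+\dim\g/\hh=d+r+\operatorname{rank}\Xi,
\]
and is one-dimensional there. The pairing of $\DR(F)$ with $\DR(F^\vee\otimes\omega)$ respects
the filtrations. On the cohomology of the quotients it is perfect, by Serre duality on $N$, so
it is perfect. By Lemma \ref{LH} it is the tensor product of the pairing on $\XX$ with the
pairing on the exterior algebra $H^\bullet(G,\C)$, whose top degree is
$\operatorname{rank}\Xi$.

iii) We may assume that $F$ is a sheaf. Let $\mathbb T=(S^1)^n$. Since $N$ is compact, there
are finitely many relatively compact $\mathbb T$-invariant Stein open sets $U\subset S$ whose
$G$-translates cover $S$, and such that $q^*F$ is a quotient of some $\OO^k$ on a Stein
neighbourhood of $\overline U$. The action of $\xi\in\g$ on $q^*F$ lifts to an operator
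$\xi+\alpha(\xi)$ on $\OO^k$. Here the matrix $\alpha(\xi)$ is linear in $\xi$ and bounded on
$U$.

Let $\xi$ be a real unit vector, so that its flow lies in $\mathbb T$. Let $U'\subset U$ be
Stein and $\mathbb T$-invariant. Then $\xi+\alpha(\xi)$ generates a one-parameter group on
$\OO(U')^k$ which preserves the relations of $q^*F$. On each invariant compact set it grows at
most like $e^{R'|s|}$, with $R'$ independent of $\xi$ and $U'$. Its Laplace transform inverts
$\xi+\alpha(\xi)-\lambda$ for $|\re\lambda|>R'$.

So if $2\pi|\im b(\xi)|>R'$, then $\xi$ acts invertibly on the sections of $\DR(F\otimes L_b)$
over $U'$. This action is null-homotopic, so that complex is acyclic. The same holds over the
$G$-translates of $U'$. Hence the direct image of $\DR(F\otimes L_b)$ on $S/\mathbb T$
vanishes, and $R\Gamma(\XX,F\otimes L_b)=0$. Conclude by i) and Nakayama's lemma.
\end{proof}

\subsection{Line bundles}
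For $a,e\in\Z^n$, let $K(a,e)$ be the full subcomplex of $K$ on the indices with $a_j<-e_j$.

\begin{lemma}\label{lines}
For every $b\in B$ and every $k$,
\[
H^k\big(P(\OO(eD))\big)_b\cong\bigoplus_{a\in\Pi,\ \chi(a)=b}
\widetilde H^{k-r-1}(K(a,e);\C)\otimes\kk .
\]
In particular $P(\OO(eD))$ has discrete support, contained in $\chi(\Pi)$.
\end{lemma}

\begin{proof}
Compute $P(\OO(eD))\otimes H^\bullet(G,\C)$ on $S$, using $\DR$ and the \v Cech complex of the
Stein open sets $\C^I\times(\C^*)^{I^c}$, $I\in K$. The monomial $z^a$ spans a subcomplex,
which is a tensor product of two factors. The first is a finite complex with cohomology
$\widetilde H^{\bullet-1}(K(a,e);\C)$ \cite[Theorem 9.1.3]{CLS}. The second is the Koszul
complex on $B$ of the functions $b\mapsto a(\xi)-b(\xi)$, for $\xi$ in a basis of $\g$. It is
acyclic if $a\notin\Pi$. If $a\in\Pi$, it is $\kk[-r]\otimes H^\bullet(G,\C)$, placed at
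$\chi(a)$.

We claim that the sum of these subcomplexes is quasi-isomorphic to the whole complex. The
fibre of the latter at $b$ is a complex of Fr\'echet spaces with a continuous action of
$\mathbb T$. Its cohomology is finite-dimensional by Proposition \ref{basic}, hence Hausdorff,
hence the sum of its weight spaces. By averaging over $\mathbb T$, each weight space is the
cohomology of the subcomplex of that weight. This proves the claim on fibres, and shows that
only finitely many $a$ contribute at $b$. Nakayama's lemma gives it on stalks. Finally cancel
the factor $H^\bullet(G,\C)$, and recall that a countable analytic set is discrete.
\end{proof}

\begin{proposition}\label{detect}
If $R\Gamma(\XX,F\otimes L_b(eD))=0$ for all $b\in B$ and $e\in\Z^n$, then $F=0$.
\end{proposition}

\begin{proof}
For $\beta\in\g^*$, let $\DR_\beta$ be the complex $\DR(F)$ on $S$ with its connection shifted
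by $-2i\pi\beta$. Along the fibres $G$ of $q$, this shift twists by a local system with
monodromy $e^{2i\pi\beta}$ on $\Xi$. So $\DR_\beta$ has no cohomology unless
$\beta(\Xi)\subset\Z$. In that case $\beta=b+e|_\g$ with $b\in B$ and $e\in\Z^n$, and
multiplication by $z^e$ identifies $\DR(F\otimes L_b(eD))$ with $\DR_\beta$. Thus
$R\Gamma(S,\DR_\beta)=0$ for all $\beta$.

Let $F_N$ be the pull-back of $F$ to $N$, and $L^N_\gamma$ the line bundle on $N$ of weight
$\gamma\in\hh^*$. If $\beta$ extends $\gamma$, there is a spectral sequence converging to
$H^\bullet(S,\DR_\beta)$. Its rows are the Koszul complexes of $\g/\hh$ acting on the
finite-dimensional spaces $H^j(N,F_N\otimes L^N_\gamma)$. Changing the extension $\beta$ shifts
this action by an arbitrary character. If these spaces were not all zero, we could choose
$\beta$ so that the lowest non-zero one contains a non-zero invariant vector. That vector
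would survive in the spectral sequence. Hence
\begin{equation}\label{vanishN}
R\Gamma(N,F_N\otimes L^N_\gamma)=0\qquad\text{for all }\gamma\in\hh^*.
\end{equation}

Suppose $F_N\neq0$, and choose $I\in K$ maximal such that $D_I$ meets $\supp F_N$. The derived
restriction $F_I$ of $F_N$ to $D_I$ is non-zero. It satisfies \eqref{vanishN}, because
$\OO_{D_I}$ has a Koszul resolution by sums of bundles $L^N_\gamma$. By maximality, $F_I$ has
compact support in the open orbit $O=(\C^*)^{I^c}/E(\hh)$ of $D_I$.

This orbit is a complex Lie group $\C^k/\Gamma$, with $\Gamma$ discrete. Every character of
its fundamental group comes from a character $e^{2i\pi\langle x,\cdot\rangle}$ of $\Z^{I^c}$,
with $x\in\C^{I^c}$. The multivalued function $z^x$ identifies the corresponding flat bundle
with the restriction of some $L^N_\gamma$. Now enlarge $\Gamma$ to a full lattice $\Gamma'$.
The covering $O\to\C^k/\Gamma'$ is finite on the support of $F_I$. So the direct image of
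$F_I$ is a non-zero coherent complex on a compact complex torus, and all its twists by flat
line bundles are acyclic. This contradicts Theorem \ref{mukai}.
\end{proof}

\section{The Mirror Category}\label{Aside}

In this section we define the $A$-side and prove its finiteness theorem.

\subsection{The Kronecker foliation}
Let $\Pi_\R$ act on $\R^n\times B$ by translation by $(x,\chi(x))$, and consider
\[
\pi:\widehat Y=(\R^n\times B)/\Pi\longrightarrow Z=(\R^n\times B)/\Pi_\R .
\]
The map $\pi$ is a bundle of compact tori over a real vector space. Choose a real complement
$C$ of $\chi(\Pi_\R)$ in $B$. Then $Z=Z_1\oplus C$, where $Z_1$ is the image of
$\R^n\times\chi(\Pi_\R)$. Set
\[
Y=\pi^{-1}(C)=\{(x,\chi(x)+c)\mid x\in\Pi_\R,\ c\in C\}/\Pi\ \cong\ (\Pi_\R/\Pi)\times C .
\]
On $Y$, the coordinate $b$ is locally a submersion to $B$, and its levels are the orbits of
$M$. They define the \emph{Kronecker foliation}, whose leaves are indexed by $B/\chi(\Pi)$. On
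both $Y$ and $\widehat Y$, let $\OO$ be the sheaf of functions which are locally holomorphic
functions of $b$ alone. From now on, $\Hom$ and $\sHom$ on these spaces are $\OO$-linear.

An \emph{orthant} is a set $Q=\{x_i<a_i,\ i\in I\}$, with $I\in K$ and $a_i\in\Z$.

\begin{definition}\label{defM}
A complex of $\OO$-modules on an open subset of $Y$ or $\widehat Y$ is
\emph{$\Delta$-constructible} if it is locally a finite iterated cone of shifts of sheaves
$\OO_Q$, with $Q$ an orthant. The \emph{mirror category} $\MM$ is the full triangulated
subcategory of the derived category of $\OO$-modules on $Y$ formed by the
$\Delta$-constructible complexes with compact support.
\end{definition}

Near a given point one only needs the orthants all of whose walls pass through that point. We
also allow holomorphic parameters $w\in\Omega$, in which case $\OO$ consists of the
holomorphic functions of $(w,b)$. We shall see in Section \ref{Fukaya} that, on a leaf,
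$\Delta$-constructibility is the usual microlocal condition of toric mirror symmetry.

\begin{example}
For an LVMB manifold, \eqref{image} gives $C=0$, so $Y$ is a compact torus. Its leafwise
cotangent bundle is symplectic along the leaves and complex across them, and has the same real
dimension $2(d+r)$ as $\XX$. The Hopf surface of the introduction is the toric quotient with
$S=(\C^2\setminus0)\times\C^*$, $\g=\C(\tau_1,\tau_2,1)$ and $\Xi=0$.
\end{example}

\subsection{Transversality}
A \emph{tube} is a set $\pi^{-1}(W)$ with $W=W_1\times W_2$, where $W_1\subset Z_1$ and
$W_2\subset C$ are convex open sets and $0\in W_1$.

\begin{lemma}\label{trans}
Let $A$ and $A'$ be $\Delta$-constructible on an open subset of $\widehat Y$, where $A'$ may
depend on parameters.
\begin{enumerate}[\rm i)]
\item The restriction of $\sHom(A,A')$ to $Y$ is $\sHom(A|_Y,A'|_Y)$.
\item If the open set is a tube, then $R\pi_*\sHom(A,A')$ is the inverse image of its
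restriction to $0\times W_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\sHom_\OO(\OO_Q,\cdot)=\sHom_\C(\C_Q,\cdot)$. By (M1) and (M2), the $\R^n$-component of
a covector of $\ms(A')$ or of $\ms(\sHom(A,A'))$ is therefore of the form $\lambda-\mu$, with
$\lambda\in\R_+^J$, $\mu\in\R_+^I$ and $I,J\in K$.

Suppose that its component along $\widehat Y$ is $\pi^*\zeta$, with $\zeta\in Z^*$. Then it
annihilates all the vectors $(x,\chi(x))$, and in particular $M\times0$. This says that
$h(\lambda-\mu)=0$, so $\lambda=\mu$ by Lemma \ref{convex}. Thus $\pi^*\zeta$ annihilates
$\R^n\times0$ as well, and $\zeta$ vanishes on $Z_1$. Now ii) follows from (M3). If $\zeta$ also
vanishes on $C$, it is zero. So (M4) applies to the inclusion $i$ of $Y$, and i) follows from
$i^!\sHom(A,A')\cong\sHom(i^{-1}A,i^!A')$.
\end{proof}

\subsection{Finiteness}

\begin{proposition}\label{finite}
Let $A\in\MM$, and let $A'$ be $\Delta$-constructible on $\Omega\times\widehat Y$. Then
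$Rp_{\Omega*}\sHom(A,A'|_{\Omega\times Y})$ is a perfect complex on $\Omega$.
\end{proposition}

\begin{proof}
\emph{Step 1: $A$ extends to a tube.} By Lemma \ref{trans} i), a morphism between
restrictions of $\Delta$-constructible complexes, defined in $Y$ near a compact set, extends
uniquely as a germ to a neighbourhood of that set in $\widehat Y$. An isomorphism extends to
an isomorphism. By induction on the number of cones, $A$ has a $\Delta$-constructible
extension near each point. Extensions near two compact sets are isomorphic near their
intersection, compatibly with $A$. The Mayer--Vietoris triangle glues them to an extension
near the union.

Let $W_2\subset C$ be an open ball containing $\pi(\supp A)$. After finitely many gluings, $A$
is extended to a neighbourhood of the compact set $\pi^{-1}(\overline W_2)$. It is then
defined on a tube $T=\pi^{-1}(W)$, with $W_1$ a small ball. We shall shrink $W$ and $\Omega$
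slightly a finite number of times, always keeping $\pi(\supp A)\subset W_2$.

\emph{Step 2: a finite model.} Decompose $\R^n/\Pi$ into the open faces $c$ of the cubical
grid of mesh $1/3$. Their closures are embedded, and finitely many of them meet the image of
$T$. Let $T_c$ be the part of $T$ above $c$, with inclusion $j_c$. After lifting $c$ to
$\R^n$, the coordinate $b$ maps $T_c$ onto a convex open set $W_c\subset B$, with convex
fibres. We have
\begin{equation}\label{relcpt}
W'\Subset W\ \Longrightarrow\ W'_c\Subset W_c ,
\end{equation}
because $W$ is open, so that $c$ and $\bar c$ define the same set $W_c$.

Let $\mathcal E_c=Rj_{c*}j_c^{-1}\OO$. Since $T$ is open in $\widehat Y$, this is the sheaf
$\OO$ restricted to the part of $T$ above $\bar c$. By adjunction and Cartan's Theorem B,
\begin{equation}\label{strong}
\RHom(\mathcal E_c,\mathcal E_{c'})=
\begin{cases}\OO(W_{c'})\text{ in degree }0&\text{if }c'\subset\bar c,\\
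0&\text{otherwise.}\end{cases}
\end{equation}

Each orthant either contains $T_c$ or misses it. So $j_c^{-1}A$ is locally constant on the
convex fibres of $T_c\to W_c$, and is the inverse image of a perfect complex on $W_c$
\cite[2.7.8]{KS}. After shrinking $W$, that complex is a bounded complex of finite free
modules. This follows from \eqref{relcpt}, Cartan's theorems, the syzygy theorem, and the
triviality of vector bundles on convex domains.

Take $c$ maximal among the cells above which $A\neq0$. Then $Rj_{c*}j_c^{-1}A$ is a bounded
complex of finite sums of $\mathcal E_c$. The cone of $A\to Rj_{c*}j_c^{-1}A$ vanishes above
$c$, changes only above the faces of $c$, and is again an inverse image of a perfect complex
on each $T_{c'}$. By induction, $A$ is a finite iterated cone of shifts of the $\mathcal E_c$.
Since \eqref{strong} has no higher terms, $A$ is isomorphic to a bounded complex of finite
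sums of the $\mathcal E_c$. The same argument applies to $A'$ on $\Omega\times T$, with
$\Omega\times W_c$ in place of $W_c$.

\emph{Step 3: nuclearity.} Let $W'\subset W$ define a smaller tube. By \eqref{strong}, the
direct image on $\Omega$ of $\sHom(A,A')$ from that tube is the complex of homomorphisms
between the two finite models. Its terms are finite sums of sheaves
$\OO_\Omega\hat\otimes\OO(W'_c)$. Its differentials are given by restrictions, translations
and multiplications by holomorphic functions, so they are continuous.

Choose $W'\Subset W$ with $\pi(\supp A)\subset W'_2$. By Lemma \ref{trans}, the complexes for
$W$ and for $W'$ both compute $Rp_{\Omega*}\sHom(A,A'|_{\Omega\times Y})$, and restriction from
one to the other is a quasi-isomorphism over every Stein open subset of $\Omega$. The maps
$\OO(W_c)\to\OO(W'_c)$ are nuclear by \eqref{relcpt}. Theorem \ref{KV} finishes the proof.
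\end{proof}

\section{Mirror Symmetry}

In this section we construct the transform and prove that it is an equivalence.

\subsection{The transform}
For $x\in\R^n$, let $\fl x\in\Z^n$ be the vector of integer parts. Consider the inverse image
on $\XX\times\R^n\times B$ of the sheaf of sections of $\LL$ with poles along the $D_j$. Let
$\KK$ be the subsheaf whose stalks above $x$ are those of $\LL(-\fl xD)$. It is a subsheaf
because $\fl{x'}\leq\fl x$ for $x'$ near $x$. The maps
\[
f(z,b)\longmapsto z^af(z,b-\chi(a)),\qquad a\in\Pi,
\]
make it descend to $\XX\times\widehat Y$. We set
\[
\widehat\Phi(F)=Rp_{\widehat Y*}(F\otimes_{\OO_\XX}\KK),\qquad \Phi(F)=\widehat\Phi(F)|_Y .
\]
For $y=(x,b)$, write $L^y=L_b(-\fl xD)$. By the remark following Lemma \ref{LH},
\begin{equation}\label{stalk}
\widehat\Phi(F)_y\cong P(F(-\fl xD))_b,\qquad
\widehat\Phi(F)_y\otimes_\OO\kk\cong R\Gamma(\XX,F\otimes L^y).
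\end{equation}

\begin{proposition}\label{functor}
The complex $\widehat\Phi(F)$ is $\Delta$-constructible, and $\Phi(F)\in\MM$. If $\Phi(F)=0$,
then $F=0$. The functor $\Phi:\Dc(\XX)\to\MM$ has a left adjoint $\Psi$.
\end{proposition}

\begin{proof}
For $x'$ near $x$, the integer part $\fl{x'_j}$ differs from $\fl{x_j}$ only if $x_j\in\Z$ and
$x'_j<x_j$, and then it drops by one. So near $x$ the sheaf $\KK$ has a finite filtration with
quotients
\[
\LL\Big(-\fl xD+\sum_{i\in I}D_i\Big)\Big|_{D_I}\otimes\C_{\{x'_i<x_i,\ i\in I\}},
\qquad I\subset\{j\mid x_j\in\Z\}.
\]
As $D_I$ is empty unless $I\in K$, the kernel $\KK$ is $\Delta$-constructible on each chart of
$\XX$. By Proposition \ref{basic} i), so is $\widehat\Phi(F)$. On a fundamental domain of
$\Pi$ in $\Pi_\R$, the vector $\fl x$ takes finitely many values. So \eqref{stalk},
\eqref{image} and Proposition \ref{basic} iii) show that $\Phi(F)$ has compact support.

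Suppose $\Phi(F)=0$. Lemma \ref{trans}, applied with $W=Z$, gives
$\RHom(\widehat\Phi F,\widehat\Phi F)=0$. Thus $\widehat\Phi(F)=0$, and $F=0$ by \eqref{stalk}
and Proposition \ref{detect}.

For $A\in\MM$, the complex $A^\sharp=Rp_{\XX*}\sHom(A,\KK|_{\XX\times Y})$ is perfect by
Proposition \ref{finite}. It is bounded because finitely many charts cover $\XX$. Since $F$ is
perfect, the projection formula gives
\[
\RHom(A,\Phi F)\cong R\Gamma\big(\XX\times Y,\sHom(A,\KK)\otimes F\big)
\cong R\Gamma(\XX,A^\sharp\otimes F).
\]
So we can take for $\Psi(A)$ the dual of $A^\sharp$.
\end{proof}

\subsection{Mirrors of line bundles}
Let $\kk_y$ be the skyscraper sheaf at $y\in Y$ with stalk $\kk$.

\begin{lemma}\label{sky}
We have $\Phi(\omega)\cong\kk_0[-d-r]$.
\end{lemma}

\begin{proof}
Apply \eqref{stalk} and Lemma \ref{lines} at $y=(x,\chi(x)+c)$, with $e_j=-1-\fl{x_j}$. An
element $a\in\Pi$ contributes only if $c=0$ and $m=x-a$ lies in $M$. Then $K(a,e)$ is the full
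subcomplex on the vertices with $\langle m,v_j\rangle\geq0$.

Use $\Delta$ to identify $|K|$ with the sphere $S^{d-1}$. If $m\neq0$, scaling down the other
barycentric coordinates retracts the hemisphere $m\geq0$ onto $K(a,e)$, which is therefore
contractible. If $m=0$, then $y=0$ in $Y$, and $K(a,e)$ is the whole sphere. It contributes
$\kk$ in degree $d+r$.
\end{proof}

\begin{proposition}\label{test}
Let $y\in Y$ and $L=\omega\otimes(L^y)^{-1}$. There is an isomorphism, natural in $A\in\MM$,
\[
\RHom(A,\Phi L)\cong(A_y\otimes_\OO\kk)^*[-d-r].
\]
\end{proposition}

\begin{proof}
Write $y=(x,b)$ and $u=x-\fl x\in[0,1)^n$. Let $H$ be the inverse image of $\widehat\Phi(L)$
under the map
\[
Y\times\R\longrightarrow\widehat Y,\qquad (x',b',t)\longmapsto(x'-tu,b'),
\]
and let $H_t$ be its restriction to $Y\times\{t\}$. Then $H_0=\Phi L$. By \eqref{stalk}, the
stalk of $H_1$ at $(x',b')$ is $P(\omega(-\fl{x'-x}D))_{b'-b}$. By Lemma \ref{sky} we get
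$H_1\cong\kk_y[-d-r]$. It remains to show that $\RHom(A,H_0)\cong\RHom(A,H_1)$.

Let $\mathcal H$ be the direct image of $\sHom(A,H)$ on $\R$. This direct image is proper,
since $A$ has compact support. Near a point $(x',b',t)$, the complex $A$ is built from sheaves
$\OO_Q$ indexed by sets $I\in K$ with $x'_i\in\Z$ for $i\in I$. Likewise $H$ is built from
moving orthants indexed by sets $J\in K$ with $x'_j-tu_j\in\Z$ for $j\in J$. All these sheaves
are locally exterior products with $\OO_B$, since the $v_i$ indexed by a face of $K$ are
independent. By (M1) and (M2), the covectors of $\ms(\sHom(A,H))$ at this point have the form
\begin{equation}\label{covector}
\sum_{j\in J}\lambda_j(dx_j-u_j\,dt)-\sum_{i\in I}\mu_i\,dx_i+\nu,\qquad
\lambda_j,\mu_i\geq0,
\end{equation}
where $\nu$ is pulled back from $B$. Those of $\ms(H)$ have the same form with $\mu=0$.

Suppose that \eqref{covector} equals $\tau\,dt$. Restricting to a leaf gives
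$h(\lambda)=h(\mu)$. So $\lambda=\mu$ by Lemma \ref{convex}, and
\[
\tau=-\sum_{j\in I\cap J}\lambda_ju_j\leq0 .
\]
Moreover $\tau\neq0$ forces $tu_j\in\Z$ for some $j$ with $0<u_j<1$. This is impossible for
$0<t<1+\varepsilon$, if $\varepsilon$ is small. By (M3), $\mathcal H$ is constant on
$(0,1+\varepsilon)$, and $(0;dt)\notin\ms(\mathcal H)$. The second fact gives
$(R\Gamma_{[0,\infty)}\mathcal H)_0=0$. Writing $i_t$ for the inclusion of $t$, we obtain
\[
i_0^!\mathcal H\cong(R\Gamma_{(0,\infty)}\mathcal H)_0[-1]\cong\mathcal H_1[-1]\cong
i_1^!\mathcal H .
\]
The case $\mu=0$ shows that (M4) applies to $H$ and to each $Y\times\{t\}$. Hence
$i_t^!\mathcal H\cong\RHom(A,H_t)[-1]$, and we are done.
\end{proof}

\subsection{The equivalence}

\begin{theorem}\label{main}
For every toric quotient $\XX$, the functor $\Phi:\Dc(\XX)\to\MM$ is an equivalence. In
particular this holds for every complete simplicial quantum toric stack, calibrated or not,
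and for every LVMB manifold.
\end{theorem}

\begin{proof}
Let $y\in Y$ and $L=\omega\otimes(L^y)^{-1}$. Proposition \ref{test} and \eqref{stalk} give maps,
natural in $F$,
\[
\Hom(F,L)\xrightarrow{\ \Phi\ }\Hom(\Phi F,\Phi L)\cong H^{d+r}(\XX,F\otimes L^y)^* .
\]
Let $\theta\in H^{d+r}(\XX,\omega)^*$ be the image of the identity of $L$. It is non-zero,
since $\Phi L\neq0$. By naturality, the composite sends $f$ to
$\theta\circ H^{d+r}(f\otimes L^y)$. It is bijective by Proposition \ref{basic} ii). So the
first map is bijective for all $F$.

Let $F'$ be the cone of the counit $\Psi\Phi F\to F$. We have just shown that
$\RHom(F',\omega\otimes(L^y)^{-1})=0$ for all $y\in Y$. By duality and \eqref{stalk}, all the
fibres of $\Phi F'$ vanish. The stalks of an object of $\MM$ are perfect complexes, so
$\Phi F'=0$ by Nakayama's lemma. Then $F'=0$ by Proposition \ref{functor}. Hence $\Phi$ is
fully faithful.

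Finally let $A\in\MM$, and let $A'\in\MM$ be the cone of the unit $A\to\Phi\Psi A$. Full
faithfulness gives $\RHom(A',\Phi F)=0$ for all $F$. By Proposition \ref{test} all the fibres of
$A'$ vanish, so $A'=0$.
\end{proof}

\section{Quantum Torics and Fukaya Categories}\label{Fukaya}

In this section we identify the part of $\MM$ carried by a leaf with a Fukaya category. We
then show that for a quantum toric stack there is nothing else. Categories are given their
natural dg enhancements, and their tensor products are idempotent completed.

\subsection{The category of a leaf}
Let $\ell\cong M/(M\cap\Z^n)$ be the leaf indexed by $b\in B$, with its own manifold topology.
In $T^*\ell=\ell\times\R^d$ consider the conic Lagrangian
\[
\Lambda_\ell=\bigcup_{I\in K}\{x_i\in\Z\text{ for }i\in I\}\times\sigma_I .
\]
It is a locally finite union of polyhedral pieces. Let $\Sh_\Lambda$ be the category of all
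complexes of sheaves of $\C$-vector spaces on $\ell$ with microsupport in $\Lambda_\ell$. Let
$\Sh^{cc}_\Lambda$ be the subcategory of bounded complexes with finite-dimensional stalks and
compact support.

Ganatra, Pardon and Shende \cite[Theorem 1.1]{GPS} prove the following, for any real analytic
manifold and any closed subanalytic isotropic stop. The compact objects of $\Sh_\Lambda$ form a
category equivalent to $\Perf\mathcal W(T^*\ell,\Lambda_\ell)^{op}$, where $\mathcal W$ is the
wrapped Fukaya category stopped at the boundary at infinity of $\Lambda_\ell$.

Let $\MM_\ell\subset\MM$ consist of the objects whose support is a compact subset of $\ell$.
Let $\Dfl(\OO_{B,b})$ be the category of bounded complexes with cohomology of finite length.
Suppose that all the complexes $P(F(eD))$ have discrete support. By \eqref{stalk}, the compact
set $\supp\Phi F$ then lies locally in a single plaque of the foliation. So
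\begin{equation}\label{discrete}
\Phi F\text{ is a finite direct sum of objects of the categories }\MM_\ell .
\end{equation}
In particular, Lemma \ref{lines} shows that $\Phi((L^y)^{-1})$ and
$\Phi(\omega\otimes(L^y)^{-1})$ belong to $\MM_\ell$ for $y\in\ell$.

\begin{theorem}\label{leaf}
For every toric quotient and every leaf $\ell$,
\[
\MM_\ell\simeq\Perf\mathcal W(T^*\ell,\Lambda_\ell)^{op}\otimes\Dfl(\OO_{B,b}).
\]
This category is split-generated by the mirrors of the line bundles $(L^y)^{-1}$, $y\in\ell$.
\end{theorem}

\begin{proof}
\emph{Step 1: an object $A$ of $\Sh^{cc}_\Lambda$ is locally an iterated cone of shifts of
sheaves $\C_{Q\cap\ell}$.} Near $y\in\ell$, the complex $A$ is constructible for the
arrangement of the walls through $y$. So it agrees there with a conic complex on $M$ whose
microsupport lies in $\bigcup\sigma_I^\perp\times\sigma_I$. The union is over the $I\in K$
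whose walls pass through $y$. The Fourier--Sato transform of this complex has microsupport in
$\bigcup\sigma_I\times\sigma_I^\perp$ \cite[5.5.5]{KS}. It is therefore constructible for
$\Delta$ \cite[8.4.1]{KS}, and is an iterated cone of shifts of these $\C_{\sigma_I}$. Up to a
shift, $\C_{\sigma_I}$ is the transform of the constant sheaf on the open orthant
$\{\langle m,v_i\rangle<0,\ i\in I\}$ \cite[3.7.10]{KS}.

\emph{Step 2: $\MM_\ell\simeq\Sh^{cc}_\Lambda\otimes\Dfl(\OO_{B,b})$.} On $\ell$, the sheaf
$\OO$ is constant with stalk $\OO_{B,b}$. By Step 1 and the Koszul resolution of $\kk$, the
object $A\otimes_\C P$ lies in $\MM_\ell$ for $A\in\Sh^{cc}_\Lambda$ and $P\in\Dfl(\OO_{B,b})$.
The K\"unneth formula shows that the resulting functor is fully faithful.

Let $A\in\MM_\ell$. Its endomorphisms form a finite-dimensional space, by Theorem \ref{main}.
So a power of the maximal ideal of $\OO_{B,b}$ acts on $A$ by zero. Hence $A$ is a summand of
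its tensor product with the Koszul complex of high powers of the coordinates at $b$. This
tensor product is an iterated extension of copies of $A\otimes_\OO\kk$, which belongs to
$\Sh^{cc}_\Lambda$ by (M1). Since $\MM\simeq\Dc(\XX)$ is idempotent complete, Step 2 follows.

\emph{Step 3: $\Sh^{cc}_\Lambda$ is the category of compact objects of $\Sh_\Lambda$.} Choose a
locally finite triangulation of $\ell$ refining the walls. An object of $\Sh^{cc}_\Lambda$ is a
finite iterated cone of shifts of constant sheaves on open stars, so it is compact. Conversely,
the stalk at $y$ is corepresented in $\Sh_\Lambda$ by a compact object $\Theta_y$, and these
objects generate \cite[\S4]{GPS}. It suffices to show that $\Theta_y\in\Sh^{cc}_\Lambda$.

Let $y'\in\ell$ and $L=\omega\otimes(L^{y'})^{-1}$. Let $H$ be the family attached to $y'$ in
the proof of Proposition \ref{test}, and consider $H\otimes_\OO\kk$ on $\ell\times\R$. Its
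support is proper over $\R$, by the argument that gave \eqref{discrete}. For any
$A\in\Sh_\Lambda$, the estimate \eqref{covector} holds on $\ell\times\R$, with $\nu=0$ and with
$\C$-linear $\sHom$. (The microlocal estimates remain valid for unbounded complexes; see
\cite{RS} and \cite[\S4]{GPS}.) The same proof therefore gives
\[
\RHom_\C(A,\Phi L\otimes_\OO\kk)\cong(A_{y'})^*\otimes_\C(\kk\otimes_\OO\kk)[-d-r].
\]
Take $A=\Theta_y$. The left side is then $R\Gamma(\XX,L\otimes L^y)$. By Proposition
\ref{basic} ii), it is dual, up to a shift, to the fibre at $y'$ of $\Phi((L^y)^{-1})$. This
last object belongs to $\MM_\ell$ and does not depend on $y'$. So $\Theta_y$ is bounded, with
finite-dimensional stalks and compact support.

\emph{Step 4: generators.} By \eqref{stalk} and Theorem \ref{main}, $\Phi((L^y)^{-1})$
corepresents the functor $A\mapsto A_y\otimes_\OO\kk$ on $\MM_\ell$. So does
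$\Theta_y\otimes\kk[-r]$. The two objects are thus isomorphic, and the objects
$\Theta_y\otimes\kk$ split-generate by Steps 2 and 3.
\end{proof}

\subsection{Quantum toric stacks}

\begin{theorem}\label{quantum}
Let $\XX$ be a complete simplicial quantum toric stack, calibrated or not. Then
\[
\Dc(\XX)\simeq\bigoplus_{\ell\in B/\chi(\Pi)}
\Perf\mathcal W(T^*\ell,\Lambda_\ell)^{op}\otimes\Dfl(\C\{b_1,\dots,b_r\}).
\]
In particular $\Dc(\XX)$ is split-generated by line bundles.
\end{theorem}

\begin{proof}
Here $\g\cap\R^n=V$, and $B$ is the complexification of $(V/\R\Xi)^*$. Use linear coordinates
$b_1,\dots,b_r$ which are real on this real form. By Proposition \ref{basic}, for every $F$ the
support of $P(F)$ is a closed analytic set on which $|\im b|$ is bounded. On this set the
pluriharmonic function
\[
\re\sum_kb_k^2=|\re b|^2-|\im b|^2
\]
is proper and bounded below. It attains its minimum on each irreducible component, so it is
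constant there. Each component is then compact, hence a point.

Thus \eqref{discrete} holds for every $F$. Objects of distinct categories $\MM_\ell$ have
disjoint supports, so there are no morphisms between them. Now apply Theorems \ref{main} and
\ref{leaf}.
\end{proof}

\begin{example}
For a smooth complete toric variety we have $r=0$. There is one leaf, the dual torus, and
Theorem \ref{quantum} is the classical statement. For the calibrated quantum projective line
with $(v_1,v_2,v_3)=(1,-1,\hbar)$ and $v_3$ virtual, we have $r=2$ and
$Y=(\R^3/\Z^3)\times\R^2$. The leaves point in the direction $(1,-1,\hbar)$. They are circles
if $\hbar$ is rational, and lines otherwise.
\end{example}

\begin{example}\label{penrose}
Let $v_1,\dots,v_5$ be the fifth roots of unity in $\R^2$, let $\Delta$ be the complete fan
with these rays, and let $\XX$ be the uncalibrated stack. Then $\Xi=\Z(1,1,1,1,1)$ and $r=2$.
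The leaves are planes, on which the walls are the lines
\[
\langle m,v_j\rangle+\gamma_j\in\Z,\qquad \gamma_1+\dots+\gamma_5=0 .
\]
These are de Bruijn's pentagrids, the generic ones being dual to the Penrose rhombus tilings
\cite{dB}. Each block of $\Dc(\XX)$ is thus given by the Fukaya category of $T^*\R^2$ with a
stop lying over a pentagrid.
\end{example}

\begin{thebibliography}{99}
\bibitem{Ab} M. Abouzaid, \emph{Morse homology, tropical geometry, and homological mirror
symmetry for toric varieties}, Selecta Math. 15 (2009).
\bibitem{Ba} L. Battisti, \emph{LVMB manifolds and quotients of toric varieties}, Math. Z. 275
(2013).
\bibitem{BBP} O. Ben-Bassat, J. Block, T. Pantev, \emph{Non-commutative tori and Fourier--Mukai
duality}, Compos. Math. 143 (2007).
\bibitem{Bo} A. Bondal, \emph{Derived categories of toric varieties}, Oberwolfach Rep. 3 (2006).
\bibitem{dB} N. G. de Bruijn, \emph{Algebraic theory of Penrose's non-periodic tilings of the
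plane}, Indag. Math. 43 (1981).
\bibitem{CLS} D. Cox, J. Little, H. Schenck, \emph{Toric Varieties}, AMS, 2011.
\bibitem{Do} A. Douady, \emph{Le th\'eor\`eme des images directes de Grauert (d'apr\`es
Kiehl--Verdier)}, S\'eminaire Bourbaki, exp. 404 (1971/72).
\bibitem{FLTZ} B. Fang, C.-C. M. Liu, D. Treumann, E. Zaslow, \emph{A categorification of
Morelli's theorem}, Invent. Math. 186 (2011).
\bibitem{GPS} S. Ganatra, J. Pardon, V. Shende, \emph{Microlocal Morse theory of wrapped Fukaya
categories}, Ann. of Math. 199 (2024).
\bibitem{HS} Y. Hu, P. Suh, \emph{Coherent-constructible correspondence for toric fibrations},
arXiv:2304.00832.
\bibitem{KS} M. Kashiwara, P. Schapira, \emph{Sheaves on Manifolds}, Springer, 1990.
\bibitem{KLLM} L. Katzarkov, K.-S. Lee, E. Lupercio, L. Meersseman, \emph{Dolbeault--Hochster
theory of polytopal LVM manifolds}, arXiv:2609.37936.
\bibitem{KLMV} L. Katzarkov, E. Lupercio, L. Meersseman, A. Verjovsky, \emph{Quantum
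(non-commutative) toric geometry: Foundations}, Adv. Math. 391 (2021); arXiv:2002.03876.
\bibitem{KV} R. Kiehl, J.-L. Verdier, \emph{Ein einfacher Beweis des Koh\"arenzsatzes von
Grauert}, Math. Ann. 195 (1971).
\bibitem{Ku} T. Kuwagaki, \emph{The nonequivariant coherent-constructible correspondence for
toric stacks}, Duke Math. J. 169 (2020).
\bibitem{KZ} T. Kuwagaki, B. Zhang, \emph{Almost mathematics, persistence modules, and Tamarkin
category}, arXiv:2503.15933.
\bibitem{Li} H. Liu, \emph{Fourier--Mukai transform on complex tori, revisited}, preprint, 2026.
\bibitem{Mu} S. Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to
Picard sheaves}, Nagoya Math. J. 81 (1981).
\bibitem{PU} T. Panov, Yu. Ustinovsky, \emph{Complex-analytic structures on moment-angle
manifolds}, Mosc. Math. J. 12 (2012).
\bibitem{RS} M. Robalo, P. Schapira, \emph{A lemma for microlocal sheaf theory in the
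$\infty$-categorical setting}, Publ. RIMS 54 (2018).
\bibitem{SS} P. Schapira, J.-P. Schneiders, \emph{Index theorem for elliptic pairs},
Ast\'erisque 224 (1994).
\bibitem{Sh} V. Shende, \emph{Toric mirror symmetry revisited}, arXiv:2103.05386.
\bibitem{Wa} A. Ward, \emph{Homological mirror symmetry for elliptic Hopf surfaces},
arXiv:2101.11546.
\bibitem{Zh} P. Zhou, \emph{Twisted polytope sheaves and coherent-constructible correspondence
for toric varieties}, Selecta Math. 25 (2019).
\end{thebibliography}

\end{document}
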